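\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\PP}{\mathscr P}
\newcommand{\BB}{\mathbb B}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\be}{\mathbf e}
\newcommand{\ZF}{\mathsf{ZF}}
\DeclareMathOperator{\fin}{fin}

\title[L\"auchli's problem]{L\"auchli's problem:\\ one point can enlarge every iterated power set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
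In 1961 L\"auchli asked whether $\ZF$ proves $2^{2^{\fa}}\cdot2^{2^{\fa}}=2^{2^{\fa}}$ for every infinite cardinal $\fa$. We show that it does not. More strongly, it is consistent with $\ZF$ that there is an infinite set $A$ such that, for every natural number $n$, there is no surjection from $\PP^n(A)$ onto $\PP^n(A\sqcup\{*\})$. We also give a negative answer to Shen's question whether $\ZF$ proves $2^{2^{\fin(\fa)}}=2^{2^{\fin(\fin(\fa))}}$, again for all finite iterates of the power set.
\end{abstract}

\maketitle

\section{Introduction}

We consider cardinals without the axiom of choice. We write $|X|\le|Y|$ if $X$ injects into $Y$, and $|X|\le^*|Y|$ if a subset of $Y$ maps onto $X$. Recall that $\fa\le^*\fb$ implies $2^\fa\le2^\fb$. Put
\[
\beth_0(\fa)=\fa,\qquad \beth_{j+1}(\fa)=2^{\beth_j(\fa)}.
\]
For $\fa=|A|$, we use the following cardinals:
\begin{itemize}
\item $\fin(\fa)$ counts the finite subsets of $A$;
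\item $\fa^{\underline k}$ counts the injective $k$-tuples from $A$;
\item $\mathscr O_k(\fa)$ counts the $k$-tuples of pairwise disjoint finite subsets of $A$;
\item $\mathscr B_k(\fa)$ counts the partitions of $A$ into finite sets, exactly $k$ of which are not singletons.
\end{itemize}
All consistency statements are relative to the consistency of $\ZF$.

\subsection*{The problems and previous results}
L\"auchli \cite{L} proved in $\ZF$ that $(2^{\fin(\fa)})^{\aleph_0}=2^{\fin(\fa)}$ for every infinite $\fa$, and deduced that
\begin{equation}\label{eq:L}
2^{2^\fa}+2^{2^\fa}=2^{2^\fa}.
\end{equation}
He asked whether the multiplicative analogue is provable. Since $2^{2^\fa}\cdot 2^{2^\fa}=2^{2^{\fa+1}}$, the question reads as follows.

\medskip
\noindent\textbf{L\"auchli's problem} (\cite{L}; see \cite[p.~132]{H} and \cite[Question~4.9]{S}).
Does $\ZF$ prove $2^{2^{\fa+1}}=2^{2^\fa}$ for every infinite $\fa$?
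\medskip

The equality is trivial if $\aleph_0\le\fa$. L\"auchli proved the weaker equality $2^{2^\fa+1}=2^{2^\fa}$ for all infinite $\fa$. Sonpanow and Vejjajiva \cite{SV} proved analogues of \eqref{eq:L} for other cardinals. Shen \cite{S} extended L\"auchli's method to powers of $\fin(\fa)$. He also showed that $2^{\fin(\fa)}<2^{\fin(\fin(\fa))}$ is consistent, and asked about the next level.

\medskip
\noindent\textbf{Shen's problem} (\cite[Question~4.8]{S}).
Does $\ZF$ prove $2^{2^{\fin(\fa)}}=2^{2^{\fin(\fin(\fa))}}$ for every infinite $\fa$?
\medskip

Hu and Shen \cite{HS} proved in $\ZF$ that, for infinite $\fa$ and $k\ge1$,
\begin{equation}\label{eq:HS}
(2^{\mathscr O_k(\fa)})^{\aleph_0}=2^{\mathscr O_k(\fa)}=2^{\mathscr B_k(\fa)}.
\end{equation}
They also showed that $2^{\mathscr B_1(\fa)}<2^{\mathscr B_2(\fa)}<\cdots$ is consistent. These separations, like Shen's, concern a single exponentiation. To our knowledge, both problems have remained open.

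\subsection*{New results}
Both problems have negative answers, and no finite number of further exponentiations restores the equalities.

\begin{main}\label{A}
It is consistent with $\ZF$ that there is an infinite cardinal $\fa$ such that
\begin{equation}\label{eq:A}
\beth_j\bigl((k+1)^{2^\fa}\bigr)\not\le^*\beth_j\bigl(k^{2^\fa}\bigr)
\qquad(j\in\omega,\ 1\le k<\omega).
\end{equation}
For such an $\fa$ we have $\beth_n(\fa+m+1)\not\le^*\beth_n(\fa+m)$ for all $m,n\in\omega$. In particular,
\[
2^{2^\fa}<2^{2^\fa}\cdot2^{2^\fa}.
\]
\end{main}

By \eqref{eq:L} and induction, $\ZF$ proves $\beth_n(\fa)^2=\beth_n(\fa)$ for infinite $\fa$ and $n\ge3$. For $n\le2$ we have $\beth_n(\fa+1)\le\beth_n(\fa)^2$, so Theorem~\ref{A} shows that the bound $n\ge 3$ is exact.

\begin{main}\label{B}
It is consistent with $\ZF$ that there is an infinite cardinal $\fa$ such that
\begin{equation}\label{eq:B}
\beth_j\bigl(\fa^{\underline{k+1}}\bigr)\not\le^*\beth_j\bigl((k+1)^{\fa}\bigr)
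\qquad(j\in\omega,\ 1\le k<\omega).
\end{equation}
For such an $\fa$ and all finite $j,k\ge1$,
\[
\beth_j(\fin(\fa))<\beth_j(\fin(\fin(\fa)))
\qquad\text{and}\qquad
\beth_j(\mathscr B_k(\fa))<\beth_j(\mathscr B_{k+1}(\fa)).
\]
\end{main}

\subsection*{Method}
We start from the parity argument of Hu and Shen \cite[Lemma~4.1]{HS}, which goes back to \cite[Lemma~4.1]{S}. By the pigeonhole principle, every object of a certain kind is fixed by an odd permutation. Hence a set of such objects that is invariant under the even permutations is invariant under the odd ones too.

Section~\ref{sec:parity} shows how to iterate this argument through all finite power sets. The idea of adding layers that leave the lower levels unchanged is familiar from Monro's forcing construction \cite{Mo}. Theorem~\ref{B} follows quickly.

For Theorem~\ref{A} we need a notion of parity for which every function $\PP(A)\to k$ is fixed by an odd permutation, while some function $\PP(A)\to k+1$ is not. We colour an algebra of subsets of $A$ generically, in the manner of Fra\"iss\'e, and use permutations that change the colouring by local rewriting rules. Parity counts the rules used. The pigeonhole principle provides two patterns that a given $k$-valued function cannot distinguish, much as in Moore's Garden of Eden theorem \cite{M}, and we use the rule that exchanges them.

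\section{The parity argument at all finite levels}\label{sec:parity}

We work in set theory with atoms and choice, with a countably infinite set $A$ of atoms. Let $G$ be a group of permutations of $A$, and write $G_x$ for the stabilizer of $x$. A \emph{normal filter} $\cF$ is a filter of subgroups of $G$ that is closed under conjugation and contains $G_a$ for all $a\in A$. The permutation model $\cV(G,\cF)$ consists of the objects that hereditarily have their stabilizers in $\cF$; see \cite[Chapter~4]{J}.

We use the Jech--Sochor theorem \cite[Theorem~6.1]{J}. It says that, for a permutation model and an ordinal $\alpha$, there is a model of $\ZF$ with a set $\tilde A$ such that the first $\alpha$ levels of the cumulative hierarchies over $A$ and over $\tilde A$ are $\in$-isomorphic. For $\fa=|A|$, the statements \eqref{eq:A} and \eqref{eq:B} concern only sets and functions in the first $\omega+\omega$ levels. It therefore suffices to establish them in permutation models.

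Let $I=\{(k,n):1\le k<\omega,\ n\in\omega\}$. Let $\FF^{(I)}$ be the vector space over the two-element field with basis $(\be_i)_{i\in I}$.

\begin{proposition}\label{parity}
Let $\cF$ be a normal filter on $G$, and let $s\colon G\to\FF^{(I)}$ be a homomorphism with coordinates $s_{k,n}$. There is a normal filter $\cF^+\supseteq\cF$ with the following two properties.
\begin{enumerate}
\item Every member of $\cF^+$ contains $H\cap\ker s$ for some $H\in\cF$.
\item Let $k\ge1$, and let $W\ne\varnothing$ and $Y$ be $G$-invariant sets in $\cV(G,\cF^+)$. Suppose that:
\begin{enumerate}
\item[(a)] there are $y_n\in Y$ $(n\in\omega)$, in pairwise distinct $G$-orbits, with $G_{y_n}\subseteq\ker s_{k,n}$;
\item[(b)] for every $H\in\cF$ there is $n_H\in\omega$ such that, for all $n\ge n_H$ and $w\in W$, some $g\in H$ fixes $w$ and has $s(g)=\be_{k,n}$.
\end{enumerate}
Then $|\PP^j(Y)|\not\le^*|\PP^j(W)|$ holds in $\cV(G,\cF^+)$ for every $j\in\omega$.
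\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi(n)$ be the exponent of $2$ in $n+1$. Then $\pi(n)\le n$, and every natural number has infinitely many preimages under $\pi$. Define homomorphisms $G\to\FF$ by
\[
s^0_{k,m}=s_{k,m},\qquad s^{j+1}_{k,m}=\sum_{\pi(n)=m}s^j_{k,n}.
\]
At each $g\in G$ these sums have finitely many nonzero terms. For $j,M\in\omega$, let $N_k(j,M)$ be the normal subgroup of those $g$ for which
\[
s^j_{k,n}(g)=0\ \text{ if } n<M,
\qquad\text{and}\qquad
s^l_{k,n}(g)=0\ \text{ if } l<j\text{ and }\pi(n)<M.
\]
Let $\cF^+$ be generated by $\cF$ and all these groups. They all contain $\ker s$, so (1) holds.

For (2), fix $k$ and omit it from $s^j_{k,m}$ and $N_k(j,M)$. Power sets are computed in $\cV(G,\cF^+)$. Say that $g$ has \emph{type} $n$ if $s(g)=\be_{k,n}$. The following facts are immediate from the definitions and $\pi(n)\le n$.
\begin{enumerate}
\item[(N1)] $N(j,M)$ decreases as $j$ or $M$ increases.
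\item[(N2)] If $g\in N(j,M)$ and $s^j_m(g)=0$ for all $m$, then $g\in N(l,M)$ for all $l$.
\item[(N3)] If $g$ has type $n$, then $s^j_m(g)=1$ exactly when $m=\pi^j(n)$, and $g\in N(j,M)$ exactly when $\pi^j(n)\ge M$.
\end{enumerate}
Let $\cF'$ be generated by $\cF$ and the groups $N_{k'}(j,M)$ with $k'\ne k$. These additional groups contain every element of every type $n$. Hence (b) holds for all $H\in\cF'$, with suitable numbers $n_H$. By (N1), every member of $\cF^+$ contains some $H\cap N(l,M)$ with $H\in\cF'$.

\smallskip
\emph{Step 1.} We prove the following by induction on $j$.
\begin{quote}
$(*_j)$ If $H\in\cF'$, $m\ge n_H$ and $w\in\PP^j(W)$, then $w$ is fixed by an element of $H$ that has some type $n$ with $\pi^j(n)=m$.
\end{quote}
The case $j=0$ is (b). Assume $(*_j)$, and let $H\in\cF'$ and $w\in\PP^{j+1}(W)$. Choose $H'\in\cF'$ with $H'\subseteq H$, a number $l$, and $M\ge n_{H'}$ such that $H'\cap N(l,M)$ fixes $w$.

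We claim that $H'\cap N(j,M)$ fixes $w$. Let $g$ belong to this group, and let $v\in w$. The set $F=\{q:s^j_q(g)=1\}$ is finite, and its members are at least $M$. For $q\in F$, use $(*_j)$ to choose $g_q\in H'$ that fixes $v$ and has a type $n$ with $\pi^j(n)=q$. By (N3), $g_q\in N(j,M)$. Let $\tau$ be the product of the $g_q$. Then $s^j_q(g\tau)=0$ for all $q$, so $g\tau\in H'\cap N(l,M)$ by (N2). Therefore
\[
gv=g\tau v\in w.
\]
Thus $gw\subseteq w$. The same applies to $g^{-1}$, which proves the claim.

Given $m$, choose $q\ge M$ with $\pi(q)=m$, and then $n$ with $\pi^j(n)=q$. Since $n\ge n_{H'}$ and $W\neq\varnothing$, (b) provides $g\in H'$ of type $n$. By (N3) and the claim, $g$ fixes $w$. This proves $(*_{j+1})$.

\smallskip
\emph{Step 2.} For every $j$ there are $y^j_n\in\PP^j(Y)$ $(n\in\omega)$, in pairwise distinct orbits, such that the stabilizer of $y^j_n$ is contained in $\ker s^j_n$.

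Take $y^0_n=y_n$. Given the $y^j_n$, put
\[
y^{j+1}_m=\{gy^j_n:\pi(n)=m,\ g\in\ker s^j_n\}.
\]
By the inductive hypothesis, the object $gy^j_n$ determines both $n$ and $s^j_n(g)$. So the stabilizer of $y^{j+1}_m$ is $\bigcap_{\pi(n)=m}\ker s^j_n$. This group is contained in $\ker s^{j+1}_m$. It contains $N(j+1,m+1)$, so $y^{j+1}_m$ is in the model. For different $m$, the sets $y^{j+1}_m$ are nonempty subsets of disjoint $G$-invariant sets, so they lie in different orbits.

\smallskip
\emph{Step 3.} Suppose that a function $f$ in the model maps a subset of $\PP^j(W)$ onto $\PP^j(Y)$. Choose $H\in\cF'$, $l\ge j$ and $M\ge n_H$ such that $H\cap N(l,M)$ fixes $f$. Choose $m$ with $\pi^{l-j}(m)=M$, and $w$ with $f(w)=y^j_m$. Since $m\ge n_H$, Step~1 gives $g\in H$ that fixes $w$ and has a type $n$ with $\pi^j(n)=m$. By (N3), $g\in N(l,M)$ and $s^j_m(g)=1$. But $g$ fixes $f$ and $w$, and hence $y^j_m$. This contradicts Step~2.
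\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Partition $A$ into sets $A_{k,n}$, for $(k,n)\in I$, with $|A_{k,n}|=k+2$. Let $G$ consist of the permutations that preserve each $A_{k,n}$ and move only finitely many atoms. Let $\cF$ be generated by the stabilizers of atoms, and let $s_{k,n}(g)$ be the parity of $g$ on $A_{k,n}$.

Fix $k$. In $\cV(G,\cF^+)$, let $W$ be the set of functions $A\to k+1$, and let $Y$ be the set of injective $(k+1)$-tuples of atoms. For (a), take $y_n$ with entries in $A_{k,n}$; its stabilizer fixes $A_{k,n}$ pointwise. For (b), note that a given $H\in\cF$ contains all permutations of $A_{k,n}$ once $n$ is large. Any $w\in W$ takes the same value at two points of $A_{k,n}$, and their transposition is as required. Proposition~\ref{parity} gives \eqref{eq:B}.

The first consequence follows from \eqref{eq:B} for $k=1$, because $\fin(\fa)\le2^\fa$ and both $\fa^{\underline2}$ and $\fin(\fa)$ are at most $\fin(\fin(\fa))$. The second follows from \eqref{eq:B} and \eqref{eq:HS}, because $\mathscr O_k(\fa)\le(k+1)^\fa$ and both $\fa^{\underline{k+1}}$ and $\mathscr O_k(\fa)$ are at most $\mathscr O_{k+1}(\fa)$.
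\end{proof}

\section{Rich colourings}

The rest of the paper proves Theorem~\ref{A}. All constructions take place in the ambient universe with choice.

Enumerate $A$ in order type $\omega$, and let $\BB$ be the countable Boolean algebra of eventually periodic subsets of $A$. It will be the power set of $A$ in our model. Let $\Gamma$ be the group of permutations of $A$ that map $\BB$ onto itself. It acts on functions with domain $\BB$ by $(gc)(y)=c(g^{-1}y)$.

Every infinite member of $\BB$ can be partitioned into two infinite members. The increasing bijection between two infinite members of $\BB$ takes eventually periodic subsets to eventually periodic subsets. Consequently:
\begin{equation}\label{eq:part}
\parbox{0.85\textwidth}{If $(v_j)$ and $(v'_j)$ are finite partitions of $A$ into members of $\BB$, with $|v_j|=|v'_j|$ for all $j$, then some $g\in\Gamma$ maps each $v_j$ onto $v'_j$.}
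\end{equation}

We write $x+y$ for symmetric difference. A \emph{class} is an equivalence class of $\BB$ modulo finite sets. For $E\subseteq\BB$, let $E^*$ be the union of the classes of the members of $E$, and let
\[
\Gamma_E=\{g\in\Gamma:ge=e\text{ for all }e\in E\}.
\]
The \emph{cells} of a finite subalgebra are its minimal nonempty members. A \emph{frame} is a finite subalgebra of $\BB$ each of whose cells is infinite or a singleton. Adjoining finitely many singletons turns any finite subalgebra $E$ into a frame without changing $E^*$. If a frame $E$ has $r$ infinite cells, then $E^*$ is a subalgebra consisting of $2^r$ classes, and $\Gamma_E$ preserves each of them. We write $E[y]$ for the subalgebra generated by $E$ and $y$.

\begin{lemma}\label{move}
For frames $E\subseteq D$ and $K$, there is $g\in\Gamma_E$ such that $gy\notin K^*$ for all $y\in D^*\setminus E^*$.
\end{lemma}

\begin{proof}
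We may assume $K\supseteq D$. For each infinite cell $u$ of $E$, let $v_1,\dots,v_q$ be the infinite cells of $D$ inside $u$. Repartition their union into $v'_1,\dots,v'_q\in\BB$ so that each $v'_j$ has infinite intersection with each infinite cell of $K$ inside $u$. By \eqref{eq:part}, some $g\in\Gamma_E$ maps $v_j$ onto $v'_j$, for all $u$ and $j$.

Suppose $y\in D^*$ and $gy\in K^*$. Given $u$, take an infinite cell $w\subseteq u$ of $K$. Modulo finite sets, $gy$ either contains or misses each of $w,v'_1,\dots,v'_q$. Since every $w\cap v'_j$ is infinite, the same alternative holds for all of them. So $y$ contains or misses $u$ modulo finite sets. Hence $y\in E^*$.
\end{proof}

Fix a nonempty countable set $\Omega$ of colours, to be specified in Section~\ref{sec:rules}. A \emph{colouring} is a map $c\colon\BB\to\Omega$ such that, for each class, there is a finite $S\subseteq A$ for which $c(y)$ depends only on $y\cap S$ as $y$ ranges over that class. Thus colourings may be assembled class by class. A \emph{finite change} of $c$ is a colouring that differs from $c$ on only finitely many classes.

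A frame $E$ is \emph{$c$-closed} if $c(gy)=c(y)$ for all $g\in\Gamma_E$ and $y\in E^*$. This holds as soon as $E$ contains the singletons from the finitely many sets $S$ attached to the classes in $E^*$. So every finite subalgebra $E$ extends, without changing $E^*$, to a frame that is closed for any finitely many given colourings.

\begin{definition}
A colouring $c$ is \emph{rich} if, for all frames $E\subseteq D$ and $K$ and every colouring $d$, there is $g\in\Gamma_E$ such that
\[
gy\notin K^*\quad\text{and}\quad c(gy)=d(y)\qquad\text{for all }y\in D^*\setminus E^*.
\]
\end{definition}

\begin{lemma}\label{exist}
Rich colourings exist. Richness is preserved by the action of $\Gamma$ and by finite changes.
\end{lemma}

\begin{proof}
There are countably many requirements $(E,D,K,d{\restriction}D^*)$. We construct frames $F_0\subseteq F_1\subseteq\cdots$ and define $c$ on $F_n^*$, starting with $F_0=\{\varnothing,A\}$ and a constant colour. For the $n$th requirement, Lemma~\ref{move} gives $g\in\Gamma_E$ moving $D^*\setminus E^*$ off $K^*\cup F_n^*$. Set $c(gy)=d(y)$ for $y\in D^*\setminus E^*$. Let $F_{n+1}$ contain $F_n$, $gD$ and the $n$th member of $\BB$, and give the remaining classes of $F_{n+1}^*$ a constant colour. The resulting colouring is rich.

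Invariance under $\Gamma$ is clear. For a finite change, enlarge $K$ so that $K^*$ contains the changed classes.
\end{proof}

\begin{lemma}\label{hom}
Suppose that $c,c'$ are rich, $E$ is $c$-closed, and $c,c'$ agree on $E^*$. Then $gc=c'$ for some $g\in\Gamma_E$.
\end{lemma}

\begin{proof}
Call $(D,h)$ a \emph{match} if $D$ is a $c$-closed frame, $h\in\Gamma$, and $c'(hy)=c(y)$ for $y\in D^*$. In that case $hD$ is $c'$-closed, and $(hD,h^{-1})$ is a match with the roles of $c$ and $c'$ exchanged.

Let $(D,h)$ be a match and let $D'\supseteq D$ be $c$-closed. Apply the richness of $c'$ to $hD\subseteq hD'$ and the colouring $hc$. We get $g\in\Gamma_{hD}$ with $c'(ghy)=c(y)$ for $y\in (D')^*\setminus D^*$. This equation also holds for $y\in D^*$, since $hD$ is $c'$-closed. Thus $(D',gh)$ is a match, and $gh$ agrees with $h$ on the members of $D$.

Starting from $(E,\mathrm{id})$ and going back and forth, we obtain an automorphism $\varphi$ of $\BB$ that fixes each member of $E$ and satisfies $c'\circ\varphi=c$. It permutes the singletons and preserves inclusion, so it is induced by an element of $\Gamma_E$.
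\end{proof}

\begin{lemma}\label{subsets}
Let $c$ be rich and let $E$ be $c$-closed. If $w\subseteq A$ is fixed by every $g\in\Gamma_E$ with $gc=c$, then $w\in E$.
\end{lemma}

\begin{proof}
Let $a\ne b$ lie in the same cell of $E$, and let $\tau\in\Gamma_E$ be their transposition. The frame $D=E[\{b\}]$ is $c$-closed, and $\tau c$ agrees with $c$ on $D^*=E^*$. By Lemma~\ref{hom}, $g\tau c=c$ for some $g\in\Gamma_D$. Then $g\tau$ fixes $w$ and sends $a$ to $b$. So $w$ is a union of cells.
\end{proof}

\section{Rewriting rules and their parity}\label{sec:rules}

\subsection*{Blocks}
A set $x\in\BB$ \emph{splits} a frame $E$ if $u\cap x$ and $u\setminus x$ are infinite for every infinite cell $u$ of $E$. In this case $E[x]$ is a frame, and we call the coset
\[
T=x+E^*
\]
an \emph{$E$-block}. Every member of $T$ splits $E$. Distinct $E$-blocks are disjoint from each other and from $E^*$. The \emph{margin} of $T$ is $E[x]^*\setminus(E^*\cup T)$; it does not depend on the choice of $x\in T$. An \emph{origin} of $T$ is a member of $T$ that is disjoint from all singleton cells of $E$.

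\begin{lemma}\label{block}
If $y\in\BB$ and $E[y]^*$ meets an $E$-block $T$, then $y\in T$.
\end{lemma}

\begin{proof}
Since $T$ is a union of classes, there is $z\in E[y]\cap T$. For an infinite cell $u$ of $E$, the set $z\cap u$ is one of $\varnothing$, $u$, $u\cap y$, $u\setminus y$. The first two are excluded because $z$ splits $E$. Hence $y+z\in E$.
\end{proof}

An enumeration $u_0,\dots,u_{m-1}$ of the cells of $E$ gives a \emph{coordinate map}
\[
\lambda\colon E^*\to\FF^m,\qquad \lambda(e)_j=1\iff|e\cap u_j|=|u_j|.
\]
This map is additive, surjective and $\Gamma_E$-invariant. On each class it depends only on the intersection of $e$ with the singleton cells. We regard $\lambda(x+y)$ as the position of $y\in T$ relative to an origin $x$.

\subsection*{Colours}
A \emph{label} is a tuple $\ell=(i,r,m,t_0,t_1)$, where $i=(k,n)\in I$, $1\le r\le m<\omega$, and $t_0,t_1\colon\FF^m\to\{0,\dots,k\}$ are distinct functions. We call $i$ its \emph{index} and $m$ its \emph{length}. The set $\Omega$ consists of:
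\begin{itemize}
\item one \emph{blank} colour;
\item \emph{plain} colours $(i,v)$, where $i=(k,n)\in I$ and $0\le v\le k$;
\item \emph{marked} colours $(\ell,p,\varepsilon)$, where $\ell=(i,r,m,t_0,t_1)$ is a label, $p\in\FF^m$ and $\varepsilon\in\{0,1\}$.
\end{itemize}
The \emph{face} of this marked colour is the plain colour $(i,t_\varepsilon(p))$. Every other colour is its own face. For $i=(k,n)$, define $\xi_i\colon\Omega\to\{0,\dots,k\}$ by
\[
\xi_i(\alpha)=
\begin{cases}
v&\text{if $\alpha$ has face $(i,v)$},\\
0&\text{if the face of $\alpha$ is not of this form}.
\end{cases}
\]

\subsection*{Rules}
A \emph{rule} $R$ consists of a label $\ell=(i,r,m,t_0,t_1)$ and a frame $E$ with $m$ enumerated cells, exactly $r$ of which are infinite. Its index is $i$. Let $\lambda$ be its coordinate map. An $E$-block $T$ is \emph{active} for $R$ in a colouring $c$ if $c$ is blank on the margin of $T$ and there are an origin $x$ of $T$ and $\varepsilon\in\{0,1\}$ such that
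\begin{equation}\label{eq:active}
c(y)=(\ell,\lambda(x+y),\varepsilon)\qquad\text{for all }y\in T.
\end{equation}
The colouring $Rc$ is obtained from $c$ by replacing $\varepsilon$ with $1-\varepsilon$ on every active block. We record four properties.
\begin{enumerate}
\item[(R1)] $c$ and $Rc$ have the same active blocks, so $RRc=c$.
\item[(R2)] For $g\in\Gamma$ we have $g(Rc)=(gR)(gc)$, where $gR$ has label $\ell$ and the enumerated frame $gE$. In particular, $R$ commutes with $\Gamma_E$.
\item[(R3)] If $F\supseteq E$ is a frame, then $Rc{\restriction}F^*$ depends only on $c{\restriction}F^*$. Indeed, a block that meets $F^*$ lies in $F^*$ together with its margin.
\item[(R4)] Call two rules \emph{equivalent} if they have the same label and the same coordinate map. Equivalent rules act identically. Indeed, the domain $E^*$ of $\lambda$ determines the blocks and their margins, and the singleton cells are the sets $\{a\}$ with $\lambda(\{a\})\ne0$.
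\end{enumerate}

\begin{lemma}\label{rulerich}
If $c$ is rich and $R$ is a rule, then $Rc$ is rich.
\end{lemma}

\begin{proof}
Let frames $E\subseteq D$ and $K$ and a colouring $d$ be given. Choose a $c$-closed frame $F$ containing $E$, $K$ and the frame of $R$. By Lemma~\ref{move}, some $g_1\in\Gamma_E$ moves $D^*\setminus E^*$ off $F^*$. Let $b$ be the colouring equal to $Rc$ on $F^*$ and to $g_1d$ elsewhere. By (R1) and (R3), $Rb$ agrees with $c$ on $F^*$.

Let $F_1$ be a frame containing $F$ and $g_1D$. By richness there is $g_2\in\Gamma_F$ such that $g_2^{-1}c$ agrees with $Rb$ on $F_1^*\setminus F^*$. They also agree on $F^*$, since $F$ is $c$-closed. By (R1)--(R3), $g_2^{-1}(Rc)$ agrees with $b$ on $F_1^*$. For $y\in D^*\setminus E^*$ we therefore have
\[
(Rc)(g_2g_1y)=b(g_1y)=d(y),
\]
and $g_2g_1y\notin F^*\supseteq K^*$.
\end{proof}

A \emph{path} is a finite sequence of steps between rich colourings, each of which is a finite change or the application of a specified rule. Its \emph{signature} is the vector in $\FF^{(I)}$ whose $i$th coordinate is the parity of the number of applications of rules of index $i$.

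\begin{lemma}\label{sign}
If a path leads from $c$ to $c'$ and $\xi_i\circ c=\xi_i\circ c'$, then the $i$th coordinate of its signature is $0$.
\end{lemma}

\begin{proof}
Fix a rule $R$ of index $i$ on the path, with label $\ell=(i,r,m,t_0,t_1)$, frame $E$ and coordinate map $\lambda$. It suffices to show that rules equivalent to $R$ are applied an even number of times.

Choose a frame $K$ that contains the frames of all rules on the path and is such that all finite changes on the path take place within $K^*$. Suppose that $x$ splits $K$ and is disjoint from its singleton cells. Put
\[
U=K[x]^*\setminus K^*,\qquad T=x+E^*.
\]
Then $T$ is an $E$-block with origin $x$. Each member of $E[x]^*\setminus E^*$ divides some infinite cell of $K$ into two infinite parts. So $T$ and its margin lie in $U$. By the richness of $c$, applied to $K\subseteq K[x]$, we may replace $x$ by an image under $\Gamma_K$ so that $c$ satisfies the following condition with $\varepsilon=0$:
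\begin{equation}\label{eq:test}
\text{each $y\in T$ has colour $(\ell,\lambda(x+y),\varepsilon)$, and $U\setminus T$ is blank.}
\end{equation}

Consider a step of the path applied to a colouring that satisfies \eqref{eq:test}. A finite change does not affect $U$. A rule equivalent to $R$ preserves \eqref{eq:test} and switches $\varepsilon$.

No other rule on the path affects $U$. To see this, suppose that a rule $R'$, with frame $E'$ and coordinate map $\lambda'$, changes the colour of some $y\in U$. Then $y\in T$, the label of $R'$ is $\ell$, and $T'=y+(E')^*$ is active for $R'$. Since $E'\subseteq K$, we have $T'\subseteq U$. No point of $T'$ is blank, so $T'\subseteq T$. Both consist of $2^r$ classes, so $T'=T$ and $(E')^*=E^*$. Comparing \eqref{eq:active} for $R'$ with \eqref{eq:test} gives an $x'\in T$ with
\[
\lambda'(x'+z)=\lambda(x+z)\qquad(z\in T).
\]
Adding the instances $z=x$ and $z=x+e$ yields $\lambda'(e)=\lambda(e)$ for all $e\in E^*$. So $R'$ is equivalent to $R$.

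It follows that $c'$ satisfies \eqref{eq:test}, with $\varepsilon$ the parity of the number of applications of rules equivalent to $R$. Since $\xi_i\circ c$ and $\xi_i\circ c'$ agree on $T$ and $\lambda$ is surjective, we have $t_\varepsilon=t_0$. Hence $\varepsilon=0$.
\end{proof}

\section{The model}

\subsection*{The group}
Paths can be reversed, by (R1). By Lemma~\ref{sign}, every closed path has signature $0$. So the signature of a path depends only on its endpoints. By (R2), $\Gamma$ maps paths to paths with the same signature.

Fix a rich colouring $c_0$, and let $\cC$ be the set of colourings joined to $c_0$ by a path. Put
\[
G=\{g\in\Gamma:gc_0\in\cC\}=\{g\in\Gamma:g\cC=\cC\}.
\]
For $g\in G$, let $s(g)$ be the signature of a path from $c_0$ to $gc_0$. A path from $c_0$ to $ghc_0$ through $gc_0$ shows that $s(gh)=s(g)+s(h)$. Thus $s\colon G\to\FF^{(I)}$ is a homomorphism. Put $X_i=\xi_i\circ c_0$. Since $gX_i=\xi_i\circ(gc_0)$, Lemma~\ref{sign} gives
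\begin{equation}\label{eq:X}
G_{X_i}\subseteq\ker s_i.
\end{equation}

\subsection*{The filter}
A \emph{view} is a pair $\nu=(L,J)$, where $L$ is a finite set of labels and $J$ is a finite subset of $I$. A colour is \emph{visible} in $\nu$ if it is blank or is marked with a label in $L$. Write $\alpha\sim_\nu\beta$ if $\alpha=\beta$, or if neither colour is visible and $\xi_i(\alpha)=\xi_i(\beta)$ for all $i\in J$. This is an equivalence relation, and we extend it pointwise to colourings. For $c\in\cC$ and a frame $E$, define the subgroup
\[
H(c,E,\nu)=\{g\in G\cap\Gamma_E:gc\sim_\nu c\}.
\]
It decreases as $E$, $L$ and $J$ increase. Let $\cF_c$ be the filter generated by these groups as $E$ and $\nu$ vary, and put $\cF=\cF_{c_0}$.

\begin{lemma}
$\cF$ is a normal filter on $G$.
\end{lemma}

\begin{proof}
It contains the stabilizer of every member of $\BB$, and hence of every atom. For $h\in G$ we have $hH(c_0,E,\nu)h^{-1}=H(hc_0,hE,\nu)$. So it suffices to show that $\cF_c=\cF_{c'}$ when $c'$ is obtained from $c$ in one step. We show that any $E$ and $\nu$ can be enlarged so that $H(c,E,\nu)=H(c',E,\nu)$.

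For a finite change, enlarge $E$ so that it is closed for both colourings and they agree outside $E^*$. For $g\in\Gamma_E$, the conditions $gc\sim_\nu c$ and $gc'\sim_\nu c'$ then hold automatically on $E^*$ and are identical elsewhere.

If $c'=Rc$, let $E$ contain the frame of $R$ and let $L$ contain its label. Colourings related by $\sim_\nu$ then have the same active blocks and agree on them. With (R1), this shows that $d\sim_\nu c$ if and only if $Rd\sim_\nu Rc$. Take $d=gc$ and use (R2).
\end{proof}

Let $\cF^+$ be given by Proposition~\ref{parity}, and let $\cV=\cV(G,\cF^+)$. Every object of $\cV$ is fixed by a group of the form
\begin{equation}\label{eq:support}
H(c_0,E,\nu)\cap\ker s,\qquad\text{with $E$ a $c_0$-closed frame.}
\end{equation}
This group contains every $g\in\Gamma_E$ with $gc_0=c_0$. By Lemma~\ref{subsets}, every subset of $A$ in $\cV$ belongs to $\BB$. Conversely, every member of $\BB$ has its stabilizer in $\cF$. Therefore
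\[
\PP(A)^{\cV}=\BB.
\]
Each $X_i$ belongs to $\cV$, since it is fixed by $H(c_0,E,(L,J))$ whenever $i\in J$.

\subsection*{The pigeonhole argument}
The next lemma supplies the odd permutations needed for Proposition~\ref{parity}.

\begin{lemma}\label{key}
Let $H=H(c_0,E_0,(L_0,J_0))$ and $i=(k,n)\in I\setminus J_0$. For every function $Z\colon\BB\to\{0,\dots,k-1\}$ in $\cV$, there is $g\in H$ with $gZ=Z$ and $s(g)=\be_i$.
\end{lemma}

\begin{proof}
Choose a $c_0$-closed frame $E\supseteq E_0$ and a view $\nu=(L,J)$ with $L\supseteq L_0$ such that the group \eqref{eq:support} fixes $Z$. By adjoining singletons, arrange that the number $m$ of cells of $E$ exceeds the length of every label in $L$. Enumerate the cells, let $r$ be the number of infinite ones, and let $\lambda$ be the coordinate map.

Let $\cD$ be the set of rich colourings that agree with $c_0$ on $E^*$. By Lemmas~\ref{exist} and~\ref{hom}, $\cD=\Gamma_Ec_0$. In the ambient universe, define
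\[
Z[gc_0]=gZ\qquad(g\in\Gamma_E).
\]
This is well defined, because an element of $\Gamma_E$ that fixes $c_0$ fixes $Z$. We have $Z[hc]=hZ[c]$ for $h\in\Gamma_E$ and $c\in\cD$.

Let $\rho\colon\Omega\to\Omega$ replace each marked colour whose label is not in $L$ by its face, and leave the other colours unchanged. Then $\rho\circ\rho=\rho$, and $\rho(\alpha)\sim_\nu\alpha$ for all $\alpha$. We write $\rho c$ for $\rho\circ c$.

\smallskip
\emph{Claim 1. Let $c,c'\in\cD$ and $y\in\BB$. If $\rho c$ and $\rho c'$ agree on $E[y]^*$, then $Z[c](y)=Z[c'](y)$.}

First suppose that $c$ and $c'$ themselves agree on $E[y]^*$. Choose a $c$-closed frame $D\supseteq E[y]$ with $D^*=E[y]^*$. Lemma~\ref{hom} gives $h\in\Gamma_D$ with $hc=c'$. Since $hy=y$, we get $Z[c'](y)=Z[c](y)$.

Next suppose that $c'$ is a finite change of $c$ and $\rho c=\rho c'$ everywhere. Write $c=hc_0$ and $h^{-1}c'=gc_0$, with $g,h\in\Gamma_E$. Then $gc_0$ is a finite change of $c_0$, so $g\in G$ and $s(g)=0$. Also $gc_0\sim_\nu c_0$. Hence $g$ belongs to the group \eqref{eq:support}, and $Z[c']=hgZ=hZ=Z[c]$.

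In general, replace $c$ by $\rho c$ and $c'$ by $\rho c'$ on the finitely many classes of $E[y]^*\setminus E^*$. The new colourings belong to $\cD$. By the second case, $Z[c]$ and $Z[c']$ are unchanged. The first case now applies and proves the claim.

\smallskip
Fix an $E$-block $T$ with an origin $x$. For each $p\in\FF^m$, fix $z_p\in T$ with $\lambda(x+z_p)=p$. For $t\colon\FF^m\to\{0,\dots,k\}$, let $d_t\in\cD$ be the finite change of $c_0$ that is blank on the margin of $T$, satisfies
\[
d_t(z)=(i,t(\lambda(x+z)))\qquad(z\in T),
\]
and equals $c_0$ elsewhere. Define
\[
\widehat t\colon\FF^m\to\{0,\dots,k-1\},\qquad \widehat t(p)=Z[d_t](z_p).
\]

\smallskip
\emph{Claim 2. Let $c\in\cD$, and let $T'$ be an $E$-block with an origin $x'$. Suppose that $c$ is blank on the margin of $T'$ and that $(\rho c)(y)=(i,t(\lambda(x'+y)))$ for all $y\in T'$. Then}
\[
Z[c](y)=\widehat t(\lambda(x'+y))\qquad(y\in T').
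\]

Let $y\in T'$ and $p=\lambda(x'+y)$. Both $y$ and $z_p$ split $E$. They contain the same singleton cells, because $x$ and $x'$ are origins. By \eqref{eq:part}, there is $h\in\Gamma_E$ with $hz_p=y$. It maps $T$ onto $T'$ and the margin of $T$ onto that of $T'$. It also preserves positions: for $e\in E^*$,
\[
\lambda(x'+h(z_p+e))=p+\lambda(he)=p+\lambda(e)=\lambda(x+z_p+e).
\]
So $\rho(hd_t)$ and $\rho c$ agree on $E[y]^*$. By Claim~1,
\[
Z[c](y)=Z[hd_t](y)=Z[d_t](z_p)=\widehat t(p).
\]
This proves Claim~2.

\smallskip
There are $(k+1)^{2^m}$ functions $t$ and at most $k^{2^m}$ functions $\widehat t$. Choose $t_0\ne t_1$ with $\widehat{t_0}=\widehat{t_1}$. Let $R$ be the rule with label $\ell=(i,r,m,t_0,t_1)$ and the enumerated frame $E$. By the choice of $m$, we have $\ell\notin L$.

The colouring $Rc_0$ is rich by Lemma~\ref{rulerich}, and it agrees with $c_0$ on $E^*$. Hence $Rc_0=gc_0$ for some $g\in\Gamma_E$. Then $g\in G$ and $s(g)=\be_i$. Since $\ell\notin L_0$ and $i\notin J_0$, we have $Rc_0\sim_{(L_0,J_0)}c_0$. So $g\in H$.

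It remains to show that $gZ=Z$, that is, $Z[Rc_0](y)=Z[c_0](y)$ for all $y\in\BB$. Suppose first that $y$ lies in a block that is active for $R$ in $c_0$. Since $\ell\notin L$, Claim~2 applies to this block in both $c_0$ and $Rc_0$, with the same origin. One colouring has the pattern $t_0$ and the other has $t_1$. The two values agree because $\widehat{t_0}=\widehat{t_1}$.

If $y$ lies in no active block, then $E[y]^*$ meets no active block, by Lemma~\ref{block}. So $c_0$ and $Rc_0$ agree on $E[y]^*$, and the two values agree by Claim~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Fix $k\ge1$. In $\cV$, let $W$ and $Y$ be the sets of functions from $\BB=\PP(A)$ to $k$ and to $k+1$, respectively. Both are nonempty and $G$-invariant. Lemma~\ref{key} gives hypothesis (b) of Proposition~\ref{parity}.

For (a), put $y_n=X_{k,n}\in Y$. By \eqref{eq:X}, $G_{y_n}\subseteq\ker s_{k,n}$. Suppose that $y_n$ and $y_{n'}$ lie in the same orbit, with $n\ne n'$. Since $\ker s_{k,n}$ is normal, it then contains $G_{y_{n'}}$. But Lemma~\ref{key}, applied with $J_0=\{(k,n')\}$ and a constant $Z$, gives $g\in G_{y_{n'}}$ with $s(g)=\be_{k,n}$. This contradiction shows that the orbits are distinct.

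Proposition~\ref{parity} now gives \eqref{eq:A} in $\cV$ for the infinite cardinal $\fa=|A|$. The Jech--Sochor theorem transfers it to a model of $\ZF$.

Finally, given $m\in\omega$, put $k=2^{2^m}$. Then
\[
\beth_2(\fa+m)=k^{2^\fa},\qquad \beth_2(\fa+m+1)=(k^2)^{2^\fa}\ge(k+1)^{2^\fa}.
\]
So \eqref{eq:A} implies $\beth_n(\fa+m+1)\not\le^*\beth_n(\fa+m)$ for all $n\ge2$. The cases $n=0,1$ follow, because $\le^*$ at one level implies $\le$ at the next.
\end{proof}

\end{document}
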